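\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Cpin}{C_{\mathrm{pin}}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
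\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Jointly invariant measures by integration by parts]{Jointly invariant measures for the periodic KPZ equation by Gaussian integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin, Gu and Sorensen showed that periodic geometric Pitman transforms of independent Brownian bridges are jointly invariant for the periodic KPZ equation. We give a short proof of their theorem, for any number of solutions and arbitrary slopes, that stays in the continuum. A Darboux identity and finite-dimensional Gaussian integration by parts reduce infinitesimal invariance to a three-term identity for the sawtooth function. Self-duality of the stochastic heat equation and It\^o's formula then give invariance. The only approximation is a Fej\'er smoothing of the bridges. We use no discrete model, Burke property or scaling limit, and we do not assume that a single Brownian bridge is invariant.
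\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Periodic equations}\label{sec:equations}
The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86} describes a randomly growing interface. When its noise is periodic in space, the gain in height over one period is conserved. One can then run several solutions with different values of this quantity in the same noise, and ask for their joint law in equilibrium. Corwin, Gu and Sorensen \cite{CGS24} found this law. The purpose of this paper is to verify their formula by a direct calculation.

Fix $\beta>0$. Let $\xi$ be a space-time white noise on $\R_{>0}\times\T$, where $\T=\R/\Z$, regarded as a spatially periodic noise on $\R_{>0}\times\R$. The \emph{periodic KPZ equation}
\begin{equation}\label{eq:KPZ}\tag{KPZ$_\beta$}
\partial_t h=\tfrac12\partial_{xx}h+\tfrac12(\partial_xh)^2+\beta\xi
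\end{equation}
is understood in the Cole--Hopf sense: $h=\log Z$, where $Z$ solves the \emph{periodic stochastic heat equation} $\partial_tZ=\frac12\partial_{xx}Z+\beta Z\xi$.

To be precise, for $\theta\in\R$ let $\cC_\theta$ be the set of continuous $u:\R\to(0,\infty)$ with $u(x+1)=e^\theta u(x)$ for all $x$. The heat semigroup $P_t$ of the line acts on $\cC_\theta$ by
\begin{equation}\label{eq:kernel}
P_tu(x)=\int_0^1p^\theta_t(x,y)u(y)\,dy,\qquad
p_t^\theta(x,y):=\sum_{j\in\Z}\frac{e^{\theta j-(x-y-j)^2/(2t)}}{\sqrt{2\pi t}}=p_t^{-\theta}(y,x).
\end{equation}
The solution $Z_tu$ with initial data $u\in\cC_\theta$ is defined by the mild equation
\begin{equation}\label{eq:SHE}\tag{SHE$_\beta$}
Z_tu(x)=P_tu(x)+\beta\int_0^t\!\int_0^1p^\theta_{t-s}(x,y)\,Z_su(y)\,\xi(ds,dy).
\end{equation}
We take for granted the classical facts that make the Cole--Hopf solution well defined.
\begin{itemize}
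\item Equation \eqref{eq:SHE} has a unique adapted solution with locally bounded second moments. It is the $L^2$ limit of the Picard iterates, and it has a version that is continuous on $[0,\infty)\times\R$ \cite[Chapter 3]{Wal86}.
\item Almost surely this solution is strictly positive, so that $Z_tu\in\cC_\theta$ for all $t\ge0$ (\cite{Mue91}; see \cite{GP17} for a proof on the torus).
\end{itemize}
These are usually stated for $\theta=0$. The general case is equivalent, because $e^{-\theta x+\theta^2t/2}Z_tu(x-\theta t)$ solves the $\theta=0$ equation with the white noise $\xi(t,x-\theta t)$. No other result on the KPZ or stochastic heat equation is assumed below.

\subsection{Jointly invariant measures}
Let $\Cpin[0,1]$ consist of the $f\in C[0,1]$ with $f(0)=0$. We call $f(1)$ the \emph{slope} of $f$, and always extend $f$ to $\R$ by $f(x+1)=f(x)+f(1)$. Write $h_\beta(t,x\,|\,f):=\log Z_te^f(x)$ for the solution of \eqref{eq:KPZ} started from $f$. All solutions use the same noise. Random initial data are independent of $\xi$ and are handled by conditioning.

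\begin{definition}
The law of a random element $(g_1,\dots,g_k)$ of $(\Cpin[0,1])^k$ is a \emph{jointly invariant measure} for \eqref{eq:KPZ} if, for every $t>0$,
\[
\bigl(h_\beta(t,\cdot\,|\,g_m)-h_\beta(t,0\,|\,g_m)\bigr)_{1\le m\le k}\deq(g_m)_{1\le m\le k}\qquad\text{in }(C[0,1])^k.
\]
\end{definition}

The measures of \cite{CGS24} are built from the map
\begin{equation}\label{eq:Phi}
\Phi^2(f_1,f_2)(x):=f_1(x)+\log\frac{\int_x^{x+1}e^{f_2(y)-f_1(y)}\,dy}{\int_0^{1}e^{f_2(y)-f_1(y)}\,dy},\qquad f_1,f_2\in\Cpin[0,1].
\end{equation}
In \cite{CGS24} it is written as $f_2(x)+Q(x)-Q(0)$ with $Q(x)=\log\int_0^1e^{f_2(x,y)-f_1(x,y)}dy$, where $f(x,y)$ means $f(y)-f(x)$ if $y\ge x$ and $f(y+1)-f(x)$ if $y<x$. Splitting that integral at $x$ gives \eqref{eq:Phi}. Put $\Phi^1(f_1):=f_1$ and, recursively, $\Phi^m(f_1,\dots,f_m):=\Phi^2\bigl(f_1,\Phi^{m-1}(f_2,\dots,f_m)\bigr)$.

\begin{definition}\label{def:P}
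Let $\mathcal B_1,\dots,\mathcal B_k$ be independent standard Brownian bridges on $[0,1]$, and set $f_m(x)=\beta\mathcal B_m(x)+\theta_mx$. We denote by $\Pm_\beta^{(\theta_1,\dots,\theta_k)}$ the law of $(g_1,\dots,g_k)$, where $g_m:=\Phi^m(f_1,\dots,f_m)$.
\end{definition}

The following is the main theorem of \cite{CGS24}. We prove it in Section \ref{sec:proof}.

\begin{theorem}[{\cite[Theorem 1.3]{CGS24}}]\label{thm:main}
Let $\beta>0$, $k\in\N$ and $(\theta_1,\dots,\theta_k)\in\R^k$. Then $\Pm_\beta^{(\theta_1,\dots,\theta_k)}$ is jointly invariant for \eqref{eq:KPZ}.
\end{theorem}

The slopes need not be ordered or distinct, and the proof treats all cases at once.

\subsection{Overview of the approach and its relation to previous work}

\subsubsection{Discrete models}
Invariance of Brownian motion for the KPZ equation was first proved through the exclusion process \cite{BG97}, and later through a specially chosen regularization of the equation \cite{FQ15}. For several solutions, the usual method goes back to Ferrari and Martin \cite{FM07}: one intertwines the coupled dynamics of a discrete model with a triangular system that has a product invariant measure. It was carried to the KPZ equation on the line in \cite{GRASS25} and on the torus in \cite{CGS24}. The discrete periodic Pitman transform is developed further in \cite{EKL+25}.

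The only earlier proof of Theorem \ref{thm:main} that we know is the original one \cite[Sections 5--8 and Appendices A--E]{CGS24}. It inverts a discrete version of the maps $\Phi^m$, and transforms the periodic O'Connell--Yor polymer into a degenerate diffusion with a product invariant measure. It then passes to the limit by means of uniform chaos series estimates and a KMT coupling of random walk bridges. None of these steps is needed here. That route also yields theorems about the discrete models. We do not revisit those, nor the uniqueness statement \cite[Theorem 1.4]{CGS24}.

\subsubsection{Arguments in the continuum}
For smooth noise, O'Connell and Warren \cite{OW16} used Darboux transformations to relate the heat equation to a triangular system which, in logarithmic variables, reads
\begin{equation}\label{eq:multilayer}
\partial_tf_j=\tfrac12f_j''+\sum_{l<j}f_l''+\tfrac12(f_j')^2+\beta\xi,\qquad 1\le j\le k.
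\end{equation}
With white noise this multi-layer KPZ equation is singular; a local solution theory is given in \cite{CES19}. Barraquand and Le Doussal \cite{BLD23} identified independent Brownian motions as stationary for the multi-layer model on the line, by way of the log-gamma polymer. The triangular diffusion of \cite{CGS24} is a lattice counterpart of \eqref{eq:multilayer}. Our Proposition \ref{prop:Darboux} is the periodic form of the Darboux computation, and we use it only for smooth deterministic functions.

For $k=1$, Gu and Quastel \cite{GQ24} gave a direct proof of invariance by Gaussian integration by parts, which was adapted to an interval in \cite{BL26}. They verify Stein's equation at time $t$, integrating by parts in both the noise and the initial data, and they establish a cancellation for two polymer paths. From them we take the idea of integrating by parts in smoothed initial data. Here the noise is handled by It\^o's formula, as in the study of polymer endpoints in \cite{GH21}. In particular, the law at time $t$ need not be Gaussian.

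\subsubsection{The present approach}
We evaluate the generator of \eqref{eq:SHE} on functions of finitely many averages $\int_0^1 e^{g_m}\phi$, where it needs no renormalization. The Darboux identity rewrites the drift as the derivative along the right-hand side of \eqref{eq:multilayer}, without the noise. We then integrate by parts in the independent bridges.

The linear terms of \eqref{eq:multilayer} cancel the It\^o correction. The quadratic term leaves a third derivative, and a classical identity for the sawtooth function shows that only its mass on the diagonal matters. Each bridge enters $e^{g_m}$ only through factors $e^{\pm f_j}$, and $(\pm1)^3=\pm1$. That mass is therefore the first derivative in the direction of a constant, which is zero.

To pass from the generator to the semigroup, one normally needs a core or a criterion such as Echeverr\'ia's \cite{Ech82}. Instead, we move the evolution onto the test functions $\phi$ by duality. The bridges then keep their Gaussian law, and the same calculation applies at every time.

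\subsubsection*{Outline}
Section \ref{sec:alg} contains the Darboux identity. Section \ref{sec:ibp} carries out the integration by parts. Section \ref{sec:proof} records the duality and completes the proof.

\subsection{Notation and conventions}
\begin{enumerate}
\item Functions on $\T$ are identified with $1$-periodic functions on $\R$, and $*$ is convolution on $\T$.
\item $\la u,\phi\ra:=\int_0^1u(x)\phi(x)\,dx$, and primes on functions denote spatial derivatives.
\item For $b=(b_1,\dots,b_k)\in C(\T)^k$ we write $\|b\|:=\max_j\|b_j\|_\infty$.
\item $\diag:=\{(x,y,z)\in\T^3:x=y=z\}$.
\item The parameters $\beta,k,\theta_1,\dots,\theta_k$ are fixed from now on.
\end{enumerate}

\section{Algebraic structure of the maps}\label{sec:alg}

Given $b\in C(\T)^k$, put $f_j(x)=\theta_jx+b_j(x)$ and define
\[
K_ju(x):=e^{f_j(x)}\int_x^{x+1}e^{-f_j(y)}u(y)\,dy,\qquad G_m=G_m[b]:=K_1\cdots K_{m-1}e^{f_m}.
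\]
Each $K_j$ maps every $\cC_\theta$ into itself, so $G_m\in\cC_{\theta_m}$. Written out,
\begin{equation}\label{eq:paths}
G_m(x_0)=\int_{\R^{m-1}} e^{f_m(x_{m-1})}\prod_{j=1}^{m-1}e^{f_j(x_{j-1})-f_j(x_j)}\,\ind\{0<x_j-x_{j-1}<1\}\,dx_j .
\end{equation}

\begin{lemma}\label{lem:G}
The maps $G_m$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:const} Adding a constant $c$ to $b_j$ multiplies $G_j$ by $e^c$ and leaves $G_m$ unchanged for $m\ne j$.
\item\label{itm:common} Adding the same $\eta\in C(\T)$ to all of $b_1,\dots,b_k$ multiplies every $G_m$ by $e^\eta$.
\item\label{itm:Phi} $\log\bigl(G_m/G_m(0)\bigr)=\Phi^m\bigl(f_1-f_1(0),\dots,f_m-f_m(0)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items \ref{itm:const} and \ref{itm:common} are read off from \eqref{eq:paths}; in \ref{itm:common} the added terms telescope to $\eta(x_0)$. For \ref{itm:Phi} we may assume, by \ref{itm:const}, that all $f_j(0)=0$. Then \eqref{eq:Phi} says that $e^{\Phi^2(f_j,g)}$ is the multiple of $K_je^g$ that equals $1$ at the origin. The claim follows by induction, since the $K_j$ are linear.
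\end{proof}

The main result of this section lifts the heat flow of $(G_1,\dots,G_k)$ to the inputs $b$.

\begin{proposition}[Darboux identity]\label{prop:Darboux}
Let $b$ be smooth, and define $v\in C(\T)^k$ by
\begin{equation}\label{eq:v}
v_j:=b_j''+2\sum_{l<j}b_l''+(\theta_j+b_j')^2.
\end{equation}
Then $\frac{d}{d\ve}\big|_{\ve=0}G_m[b+\ve v]=G_m[b]''$ for $1\le m\le k$.
\end{proposition}
\begin{proof}
Denote this derivative by a dot and put $V_j:=2\sum_{l<j}f_l''$, so that $\dot f_j=f_j''+(f_j')^2+V_j$. Let $U_m:=e^{f_m}$ and $U_j:=K_jU_{j+1}$ for $j<m$. We show by downward induction on $j$ that
\begin{equation}\label{eq:induction}
\dot U_j=U_j''+V_jU_j.
\end{equation}
The case $j=1$ is the proposition, and the case $j=m$ is immediate.

Assume \eqref{eq:induction} for $j+1$. Write $f=f_j$, $r=e^{-f}U_{j+1}$ and $R(x)=\int_x^{x+1}r(y)\,dy$. For any smooth $q$,
\begin{equation}\label{eq:conj}
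(e^fq)''+V_je^fq=e^f\bigl(q''+2f'q'+\dot fq\bigr).
\end{equation}
Since $V_{j+1}=V_j+2f''$, taking $q=r$ gives
\[
\dot r=e^{-f}\dot U_{j+1}-\dot fr=r''+2f'r'+2f''r=(r'+2f'r)'.
\]
Integrate over $[x,x+1]$. As $f'$ is periodic and $R'(x)=r(x+1)-r(x)$, we obtain $\dot R=R''+2f'R'$. Now $U_j=e^fR$, so \eqref{eq:conj} with $q=R$ is \eqref{eq:induction} for $j$.
\end{proof}

\section{Gaussian integration by parts and infinitesimal invariance}\label{sec:ibp}

\subsection{Smoothed bridges and observables}
With the bridges of Definition \ref{def:P}, let $B_j:=\beta\bigl(\mathcal B_j-\int_0^1\mathcal B_j\bigr)\in C(\T)$. These are independent centered Gaussian processes with covariance $c(x-y)$, where $c$ is periodic and $c(x)=\beta^2\bigl(\frac1{12}-\frac12x(1-x)\bigr)$ on $[0,1]$. As distributions on $\T$, $c'=\beta^2S$ and $c''=\beta^2(1-\delta_0)$. Here $S$ is the odd periodic \emph{sawtooth function}
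\[
S(x):=x-\tfrac12\quad\text{for }0<x<1,\qquad S(0):=0.
\]

Let $\sigma_N$ be the Fej\'er kernel and $B_j^N:=\sigma_N*B_j$. Then $B_j^N$ is a trigonometric polynomial of degree at most $N$, $\|B^N\|\le\|B\|$, and $B^N\to B$ uniformly. The kernels $\kappa_N:=\sigma_N*\sigma_N$ form an even, nonnegative approximate identity. The covariance function $c_N=\kappa_N*c$ of $B_j^N$ satisfies
\begin{equation}\label{eq:cN}
c_N'=\beta^2S_N,\qquad c_N''=\beta^2(1-\kappa_N),\qquad\text{where }S_N:=\kappa_N*S.
\end{equation}
Note that $S_N$ is odd, $|S_N|\le\frac12$, and $S_N(x)\to S(x)$ for \emph{every} $x$, including $x=0$.

Next we choose observables. Fix $d\in\N$, labels $m_1,\dots,m_d\in\{1,\dots,k\}$, and $\lambda\in\R^d$ such that
\begin{equation}\label{eq:neutral}
\sum_{a:\,m_a=m}\lambda_a=0\qquad\text{for each }1\le m\le k.
\end{equation}
For $X\in(0,\infty)^d$ let $F(X):=\exp\bigl(\ii\sum_a\lambda_a\log X_a\bigr)$, with partial derivatives $F_a$ and $F_{aa'}$. A \emph{test vector} is a tuple $\phi=(\phi_1,\dots,\phi_d)$ with $\phi_a\in\cC_{-\theta_{m_a}}$. We call it \emph{$M$-bounded} if $M^{-1}\le\phi_a\le M$ on $[0,1]$ for all $a$. For $b\in C(\T)^k$, set
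\[
w_a:=G_{m_a}[b]\,\phi_a\in C(\T),\qquad X_a:=\int_0^1w_a(x)\,dx,\qquad H=H(b,\phi):=F(X).
\]
For smooth $b$, define
\begin{equation}\label{eq:L}
\cL H(b,\phi):=\frac12\sum_aF_a(X)\,\la G_{m_a}'',\phi_a\ra+\frac{\beta^2}2\sum_{a,a'}F_{aa'}(X)\,\la w_a,w_{a'}\ra .
\end{equation}
This is the drift that It\^o's formula will produce in Section \ref{sec:proof}. The goal of the present section is the following statement, which we prove after two lemmas.

\begin{proposition}[Infinitesimal invariance]\label{prop:inf}
For fixed $N$ and $M$, the variables $\cL H(B^N,\phi)$, with $\phi$ ranging over $M$-bounded test vectors, are dominated by one integrable random variable. Their means
\[
\cE_N(\phi):=\Ee\bigl[\cL H(B^N,\phi)\bigr]
\]
are bounded uniformly in $N$ and in $M$-bounded $\phi$. For every test vector $\phi$, $\cE_N(\phi)\to0$ as $N\to\infty$.
\end{proposition}

\subsection{Derivatives of the observables}
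Fix $\phi$. Consider the $n$th derivative of a function of $b$, taken in the direction $\eta_1$ in the variable $b_{j_1}$, the direction $\eta_2$ in $b_{j_2}$, and so on. Suppose that it equals the integral of $\eta_1(y_1)\cdots\eta_n(y_n)$ against a complex measure on $\T^n$, for all $\eta_1,\dots,\eta_n\in C(\T)$. That measure is then unique by the Stone--Weierstrass theorem. We denote it by applying $D_{j_1}\cdots D_{j_n}$ to the function.

\begin{lemma}\label{lem:D}
The function $H$ is smooth on $C(\T)^k$, and all the measures $D_{j_1}\cdots D_{j_n}H$ exist. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:TV} In total variation norm, they are continuous in $b$ and bounded uniformly in $b$ and $\phi$.
\item\label{itm:marg} $D_j^nH$ is symmetric, and it annihilates every bounded Borel function of fewer than $n$ of the variables. In particular, $D_jH(\T)=0$.
\item\label{itm:diag} $D_j^3H(\diag)=0$.
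\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=m_a$. To a path $(x_0,\dots,x_{m-1})$ attach the following signed measures on $\T$:
\[
\omega_j:=\delta_{x_{j-1}}-\delta_{x_j}\ \text{ for }j<m,\qquad\omega_m:=\delta_{x_{m-1}},\qquad\omega_j:=0\ \text{ for }j>m.
\]
By \eqref{eq:paths}, $X_a=\int\exp\bigl(\sum_j\int b_j\,d\omega_j\bigr)\,d\nu_a$. Here $\nu_a$ is a finite, positive, absolutely continuous measure on paths, and it does not depend on $b$. Hence $X_a$ and $H$ are smooth, and
\begin{equation}\label{eq:DX}
D_{j_1}\cdots D_{j_n}X_a=X_a\int\omega_{j_1}\otimes\cdots\otimes\omega_{j_n}\,d\pi_a,
\end{equation}
where $\pi_a$ is the probability measure $X_a^{-1}\exp\bigl(\sum_j\int b_j\,d\omega_j\bigr)\nu_a$.

\smallskip\noindent\textbf{Item \ref{itm:TV}.}
By the chain rule, $D_{j_1}\cdots D_{j_n}H$ is $H$ times a finite linear combination of tensor products of integrals of the form in \eqref{eq:DX}, with the variables suitably ordered. The coefficients depend only on $\lambda$. The claim follows because $|H|=1$, each $\omega_j$ has total variation at most $2$, and $\pi_a$ is continuous in $b$ in total variation.

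\smallskip\noindent\textbf{Item \ref{itm:marg}.}
Symmetry holds because derivatives commute. By Lemma \ref{lem:G}\ref{itm:const} and \eqref{eq:neutral}, $H$ is unchanged when a constant is added to $b_j$. So $D_j^nH$ annihilates $\eta_2(y_2)\cdots\eta_n(y_n)$ for all $\eta_2,\dots,\eta_n$. Its marginal on any $n-1$ variables is therefore the zero measure.

\smallskip\noindent\textbf{Item \ref{itm:diag}.}
By the chain rule, $D_j^3H-\sum_aF_a(X)D_j^3X_a$ is a linear combination of tensor products, each of which has a factor of the form $D_jX_a$. This factor has no atoms, since every coordinate of the path has a density under $\pi_a$. By Fubini's theorem, these products give zero mass to $\diag$. Next, every atom of $\omega_j$ has mass $\pm1$, so
\[
\omega_j^{\otimes3}(\diag)=\sum_{x\in\T}\omega_j(\{x\})^3=\omega_j(\T).
\]
Thus $D_j^3X_a(\diag)=D_jX_a(\T)$ by \eqref{eq:DX}, and
\[
D_j^3H(\diag)=\sum_aF_a(X)\,D_jX_a(\T)=D_jH(\T)=0.\qedhere
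\]
\end{proof}

The next lemma rests on a three-term identity that is familiar from the theory of Dedekind sums \cite{RG72}.

\begin{lemma}\label{lem:saw}
Let $T$ be a symmetric complex measure on $\T^3$ that annihilates all bounded Borel functions of two of the variables. Then
\[
J:=\int S(x-y)S(x-z)\,T(dx,dy,dz)=-\tfrac1{12}\,T(\diag).
\]
\end{lemma}
\begin{proof}
Let $\Sigma:=S(x-y)+S(y-z)+S(z-x)$. If $x,y,z\in\T$ are distinct, then the fractional parts of the three differences add up to $1$ or $2$, so $\Sigma=\pm\frac12$. Otherwise $\Sigma=0$, because $S$ is odd. In all cases,
\[
\Sigma^2=\tfrac14\bigl(1-\ind\{x=y\}-\ind\{y=z\}-\ind\{z=x\}\bigr)+\tfrac12\ind\{x=y=z\}.
\]
Integrate against $T$. The right-hand side gives $\frac12T(\diag)$. On the left, the three squares depend on two variables and contribute nothing. Each of the six cross terms contributes $-J$, by the symmetry of $T$ and the oddness of $S$.
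\end{proof}

\subsection{Proof of Proposition \ref{prop:inf}}
\begin{proof}
Below, $C$ denotes constants that do not depend on $N$, $M$, $b$ or $\phi$.

\smallskip\noindent\textbf{Step 1: integrability.}
For smooth $b$, Proposition \ref{prop:Darboux} and the chain rule give
\begin{equation}\label{eq:lift}
\sum_aF_a(X)\,\la G_{m_a}'',\phi_a\ra=\sum_{j=1}^k\int v_j(x)\,D_jH(dx).
\end{equation}
By Lemma \ref{lem:D}\ref{itm:TV}, this is at most $C\|v\|$ in modulus. By \eqref{eq:paths}, $|\log(G_m[b]/G_m[0])|\le2k\|b\|$. Since $|F_{aa'}(X)|\le C/(X_aX_{a'})$, it follows that for $M$-bounded $\phi$,
\begin{equation}\label{eq:dom}
|F_{aa'}(X)|\,\bigl(\la w_a,w_{a'}\ra+\la\kappa_N*w_a,w_{a'}\ra\bigr)\le C\,\frac{\max w_a}{\min w_a}\le CM^2e^{4k\|b\|}.
\end{equation}
From now on take $b=B^N$. Then $\|v\|$ is integrable for each $N$, because $B^N$ is a finite-dimensional Gaussian vector. Also $e^{4k\|b\|}\le e^{4k\|B\|}$, which is integrable because the maximum of a Brownian bridge has Gaussian tails. This proves the first assertion.

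\smallskip\noindent\textbf{Step 2: integration by parts.}
Write $b_j=\sum_n\zeta_{j,n}e_n$, a finite sum with independent standard Gaussians $\zeta_{j,n}$ and real trigonometric polynomials $e_n$. Then $\sum_ne_n(x)e_n(y)=c_N(x-y)$. For a smooth function $\Theta$ of these Gaussians that is bounded together with its derivatives,
\[
\Ee[\zeta_{j,n}\Theta]=\Ee[\partial_{j,n}\Theta],\qquad
\Ee[\zeta_{j,n}\zeta_{j,p}\Theta]=\ind\{n=p\}\,\Ee[\Theta]+\Ee[\partial_{j,n}\partial_{j,p}\Theta].
\]
Lemma \ref{lem:D}\ref{itm:TV} allows us to take $\Theta=\int\eta(x)\,D_jH(dx)$ with $\eta=e_n''$, $e_n'$ or $e_n'e_p'$. Summing over $n$ and $p$,
\begin{align}
\Ee\int b_l''(x)\,D_jH(dx)&=\Ee\int c_N''(x-y)\,D_jD_lH(dx,dy),\label{eq:ibp1}\\
\Ee\int b_j'(x)\,D_jH(dx)&=\Ee\int c_N'(x-y)\,D_j^2H(dx,dy),\label{eq:ibp2}\\
\Ee\int b_j'(x)^2\,D_jH(dx)&=-c_N''(0)\,\Ee[D_jH(\T)]+\Ee\int c_N'(x-y)c_N'(x-z)\,D_j^3H(dx,dy,dz).\label{eq:ibp3}
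\end{align}

\smallskip\noindent\textbf{Step 3: the terms of \eqref{eq:v}.}
The right-hand side of \eqref{eq:ibp2} vanishes, since $c_N'$ is odd and $D_j^2H$ is symmetric. Moreover $D_jH(\T)=0$. By \eqref{eq:ibp3} and \eqref{eq:cN}, the term $(\theta_j+b_j')^2$ therefore contributes $\beta^4\,\Ee[J_j^N]$ to the mean of \eqref{eq:lift}, where
\[
J_j^N:=\int S_N(x-y)S_N(x-z)\,D_j^3H(dx,dy,dz).
\]

Since $c_N''$ is even, \eqref{eq:ibp1} is symmetric in $j$ and $l$. The terms $b_j''+2\sum_{l<j}b_l''$, summed over $j$, thus contribute the mean of
\begin{equation}\label{eq:linear}
\int c_N''(x-y)\sum_{j,l=1}^kD_jD_lH(dx,dy).
\end{equation}
The measure here is the second derivative of $H$ when all the $b_j$ are moved together. By Lemma \ref{lem:G}\ref{itm:common}, such a move replaces $w_a$ by $e^\eta w_a$. Hence
\[
\sum_{j,l=1}^kD_jD_lH(dx,dy)=\sum_aF_a(X)\,w_a(x)\,\delta_x(dy)\,dx+\sum_{a,a'}F_{aa'}(X)\,w_a(x)w_{a'}(y)\,dx\,dy .
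\]
By \eqref{eq:cN}, the quantity \eqref{eq:linear} equals
\[
c_N''(0)\sum_aF_a(X)X_a+\beta^2\sum_{a,a'}F_{aa'}(X)X_aX_{a'}-\beta^2\sum_{a,a'}F_{aa'}(X)\,\la\kappa_N*w_a,w_{a'}\ra .
\]
The first two sums vanish, because $s\mapsto F(sX)$ is constant by \eqref{eq:neutral}. Returning to \eqref{eq:L}, we arrive at the exact formula
\begin{equation}\label{eq:exact}
\cE_N(\phi)=\frac{\beta^2}{2}\sum_{a,a'}\Ee\bigl[F_{aa'}(X)\,\la w_a-\kappa_N*w_a,w_{a'}\ra\bigr]+\frac{\beta^4}{2}\sum_{j=1}^k\Ee[J_j^N].
\end{equation}

\smallskip\noindent\textbf{Step 4: the limit.}
By \eqref{eq:dom} and Lemma \ref{lem:D}\ref{itm:TV}, the random variables in \eqref{eq:exact} are dominated by $CM^2e^{4k\|B\|}$. This gives the uniform bound on $\cE_N(\phi)$. Every test vector is $M$-bounded for some $M$, so it remains to show that these variables tend to zero almost surely.

As $N\to\infty$, $w_a$ converges uniformly to the positive continuous function $G_{m_a}[B]\phi_a$. So $F_{aa'}(X)$ converges and $w_a-\kappa_N*w_a\to0$ uniformly, which handles the first sum. For the second, $D_j^3H$ converges in total variation to its value $T_j$ at $b=B$, while $S_N\to S$ boundedly and everywhere. By Lemma \ref{lem:saw} and Lemma \ref{lem:D}\ref{itm:marg}--\ref{itm:diag},
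\[
J_j^N\longrightarrow\int S(x-y)S(x-z)\,T_j(dx,dy,dz)=-\tfrac1{12}\,T_j(\diag)=0.\qedhere
\]
\end{proof}

\begin{remark}
The constant in Lemma \ref{lem:saw} can be checked against a known formula. Take $k=d=1$, $\theta_1=0$, $\phi_1=1$, and replace $F$ by $\log$. The diagonal mass is now $1$, and the same calculation gives $\Ee\bigl[\int_0^1e^{2B_1}/(\int_0^1e^{B_1})^2\bigr]=1+\beta^2/12$. Multiplying by $-\beta^2/2$ gives the growth rate $-\beta^2/2-\beta^4/24$ of the periodic KPZ equation \cite{BD00,GK22}.
\end{remark}

\section{Duality and proof of Theorem \ref{thm:main}}\label{sec:proof}

We need two standard consequences of the mild equation.

\begin{lemma}\label{lem:SHE}
Let $u\in\cC_\theta$ and $\psi\in\cC_{-\theta}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:weak} \textup{(Weak form)} If $u$ is smooth, then
\[
\la u,Z_t\psi\ra=\la u,\psi\ra+\frac12\int_0^t\la u'',Z_s\psi\ra\,ds+\beta\int_0^t\!\int_0^1u(x)\,Z_s\psi(x)\,\xi(ds,dx).
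\]
\item\label{itm:dual} \textup{(Self-duality)} For fixed $t$, $\la Z_tu,\psi\ra\deq\la u,Z_t\psi\ra$. This holds jointly for any finite family of triples $(\theta,u,\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Item \ref{itm:weak}.}
By \eqref{eq:SHE} and the symmetry in \eqref{eq:kernel},
\[
\la u,Z_t\psi\ra=\la P_tu,\psi\ra+\beta\int_0^t\!\int_0^1P_{t-s}u(x)\,Z_s\psi(x)\,\xi(ds,dx),
\]
and the same holds with $u''$ in place of $u$. Insert $P_tu=u+\frac12\int_0^tP_ru''\,dr$ and use the stochastic Fubini theorem.

\smallskip\noindent\textbf{Item \ref{itm:dual}.}
Picard iteration writes $\la Z_tu,\psi\ra$ as $\la P_tu,\psi\ra=\la u,P_t\psi\ra$ plus the $L^2$-convergent sum over $n\ge1$ of the multiple Wiener integrals
\[
\beta^n\int_{0<t_1<\dots<t_n<t}\int_{[0,1]^n}P_{t_1}u(x_1)\,P_{t-t_n}\psi(x_n)\prod_{i=1}^{n-1}p^\theta_{t_{i+1}-t_i}(x_{i+1},x_i)\prod_{i=1}^n\xi(dt_i,dx_i).
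\]
Substitute $(t_i,x_i)\mapsto(t-t_{n+1-i},x_{n+1-i})$ and use \eqref{eq:kernel}. The result is the series for $\la u,Z_t\psi\ra$, with $\xi$ replaced by $\xi(t-\cdot,\cdot)$. The latter is again a white noise on $[0,t]\times\T$, and it is the same for all triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $B$ independent of $\xi$, and fix $t>0$. By Lemma \ref{lem:G}\ref{itm:Phi}, the functions $g_m$ of Definition \ref{def:P} satisfy $e^{g_m}=G_m[B]/G_m[B](0)$. Let $(m_a,\lambda_a)_{1\le a\le d}$ satisfy \eqref{eq:neutral}, and let $\phi$ be a test vector.

\smallskip\noindent\textbf{Step 1: evolving the test vector.}
Put $\phi(s):=(Z_s\phi_1,\dots,Z_s\phi_d)$. This is a continuous process of test vectors, independent of $B$. For $M$ so large that $\phi$ is $M$-bounded, let $\tau_M$ be the first time at which $Z_s\phi_a(x)\notin(M^{-1},M)$ for some $a$ and some $x\in[0,1]$. By continuity and strict positivity, $\tau_M\to\infty$ almost surely.

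Fix a smooth $b$. By Lemma \ref{lem:SHE}\ref{itm:weak}, the processes $X_a=\la G_{m_a}[b],Z_s\phi_a\ra$ are continuous semimartingales. Their drifts are $\frac12\la G_{m_a}'',Z_s\phi_a\ra\,ds$ and their covariations are $\beta^2\la w_a,w_{a'}\ra\,ds$, where $w_a=G_{m_a}Z_s\phi_a$. Up to time $\tau_M$, the $w_a$ are bounded above and away from zero. It\^o's formula therefore shows that
\[
H\bigl(b,\phi(t\wedge\tau_M)\bigr)-H(b,\phi)-\int_0^{t\wedge\tau_M}\cL H\bigl(b,\phi(s)\bigr)\,ds
\]
has mean zero. Now set $b=B^N$ and average over $B$. The first assertion of Proposition \ref{prop:inf} justifies Fubini's theorem. Since $\phi(\cdot)$ and $\tau_M$ are independent of $B$,
\[
\Ee\bigl[H\bigl(B^N,\phi(t\wedge\tau_M)\bigr)\bigr]-\Ee\bigl[H(B^N,\phi)\bigr]=\Ee\int_0^{t\wedge\tau_M}\cE_N\bigl(\phi(s)\bigr)\,ds .
\]
As $N\to\infty$, the right-hand side tends to zero by Proposition \ref{prop:inf} and bounded convergence. On the left, $H$ is continuous in $b$ and $|H|=1$. Letting $N\to\infty$ and then $M\to\infty$, we get
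\begin{equation}\label{eq:dualinv}
\Ee\bigl[H\bigl(B,\phi(t)\bigr)\bigr]=\Ee\bigl[H(B,\phi)\bigr].
\end{equation}

\smallskip\noindent\textbf{Step 2: identifying the law.}
By \eqref{eq:neutral}, the value of $H$ does not change if each $G_m[B]$ is replaced by its multiple $e^{g_m}$. Applying Lemma \ref{lem:SHE}\ref{itm:dual} conditionally on $B$ turns \eqref{eq:dualinv} into
\[
\Ee\exp\Bigl(\ii\sum_a\lambda_a\log\la Z_te^{g_{m_a}},\phi_a\ra\Bigr)=\Ee\exp\Bigl(\ii\sum_a\lambda_a\log\la e^{g_{m_a}},\phi_a\ra\Bigr).
\]
Given $y_1,\dots,y_d\in[0,1]$, choose $\phi_a=p_\ve^{\theta_{m_a}}(y_a,\cdot)$, which lies in $\cC_{-\theta_{m_a}}$. For every $u\in\cC_{\theta_{m_a}}$ we have $\la u,\phi_a\ra=P_\ve u(y_a)\to u(y_a)$ as $\ve\to0$. By bounded convergence,
\[
\Ee\exp\Bigl(\ii\sum_a\lambda_a\,h_\beta(t,y_a\,|\,g_{m_a})\Bigr)=\Ee\exp\Bigl(\ii\sum_a\lambda_a\,g_{m_a}(y_a)\Bigr).
\]
Every finite real linear combination of the increments $h_\beta(t,y\,|\,g_m)-h_\beta(t,0\,|\,g_m)$ is a sum of the kind on the left, with coefficients satisfying \eqref{eq:neutral}. Since $g_m(0)=0$, these increments have the same finite-dimensional distributions as $(g_1,\dots,g_k)$. Both processes are continuous, so their laws on $(C[0,1])^k$ agree.
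\end{proof}

\end{document}
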